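\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\SS{\mathbb S}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\ep{\varepsilon}
\def\pf#1{\medskip\noindent{\bf #1.} }

\title{Exact asymptotics for empirical measures in dual H\"older norms:\\ The critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the largest error $\int f\,d(\mu_n-\mu)$ of the empirical measure of $n$ independent points in $\R^d$, $d\ge3$, when $f$ ranges over a H\"older ball of order $s=d/2$. This is the exponent at which the uniform central limit theorem breaks down. After multiplication by $\sqrt{n/\log n}$ for even $d$, and by $\sqrt n/\log n$ for odd $d$, the error converges almost surely and in every $L^p$, $p<\infty$, to $c_d\int\sqrt\rho\,dx$. Here $\rho$ is the density of the absolutely continuous part of $\mu$, and only a tail condition is imposed on $\mu$. The positive constant $c_d$ is given by a variational problem for tensor-valued martingales in even dimensions and by a subadditive Gaussian limit in odd dimensions. As an application, we obtain the exact asymptotics of the normalized Zolotarev distance of order $d/2$.
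\end{abstract}

\section{Introduction}\label{s1}

Let $X_1,X_2,\dots$ be independent points in $\R^d$ with law $\mu$. Our subject is the behaviour for large $n$ of
\begin{equation}\label{e1.1}
\|\mu_n-\mu\|_\cF=\sup_{f\in\cF}\int f\,d(\mu_n-\mu),\qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},
\end{equation}
where $\cF$ is a ball of functions with $s=d/2$ derivatives. To define it, put $k=\lfloor d/2\rfloor$, let $\cE$ be the space of symmetric tensors of order $k$ on $\R^d$, and let $\|\cdot\|$ be a norm on $\cE$. For a cube $Q$, or for $Q=\R^d$, set
\begin{equation}\label{e1.2}
[f]_Q=\begin{cases}
\displaystyle\operatorname*{ess\,sup}_{x\in Q}\|D^kf(x)\|,& d=2k,\\[3mm]
\displaystyle\sup_{x\ne y\in Q}\frac{\|D^kf(x)-D^kf(y)\|}{|x-y|^{1/2}},& d=2k+1,
\end{cases}
\end{equation}
for $f$ in $W^{k,\infty}_{\rm loc}$ and $C^k$, respectively. We write $[f]=[f]_{\R^d}$ and
$$\cF=\cF_R=\{f;\ |f|_\infty\le R,\ [f]\le1\}.$$
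The standing hypotheses are:
\begin{itemize}
\item[(i)] $d\ge3$, $s=d/2$ and $0<R<\infty$; the norm $\|\cdot\|$ is arbitrary.
\item[(ii)] $\Lambda(\mu):=\sum_{z\in\mathbb Z^d}\mu(z+[0,1)^d)^{1/2}<\infty$.
\end{itemize}
By the Cauchy--Schwarz inequality, (ii) holds if $\mu$ has a finite moment of some order larger than $d$. It is the condition under which smoother H\"older balls on $\R^d$ are known to be Donsker classes \cite{vdV}. We do not assume that $\mu$ has a density.

The quantity \eqref{e1.1} is the worst error of Monte Carlo integration over $\cF$. If $\|\cdot\|$ is the operator norm, \eqref{e1.2} is the seminorm behind Zolotarev's ideal metric $\zeta_s$ \cite{Z}. For a H\"older ball of general order $s$ and the uniform law on a cube, the error is of order $n^{-1/2}$ if $s>d/2$ and of order $n^{-s/d}$ if $s<d/2$ (see \cite{D,vdVW}). The study of the borderline cases of the theory goes back to Dudley \cite{D82}. For $s=d/2$, chaining or a wavelet expansion gives the upper bound $Cn^{-1/2}\log n$ (see Kloeckner \cite{K}). At this exponent all scales between $n^{-1/d}$ and $1$ contribute equally, and the test functions belonging to different scales compete for the single constraint $[f]\le1$.

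The first order term has been found only in the plane, where $s=1$ and \eqref{e1.1} is essentially the cost of an optimal matching. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} obtained the order $\sqrt{\log n/n}$. For the quadratic cost, the constant predicted by linearization in \cite{CLPS} was established by Ambrosio, Stra and Trevisan \cite{AST}. Recently, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} identified the planar constants for non-quadratic costs. Huang, Wang, Wu and Meng \cite{HWWM} then proved the almost sure limit for the linear cost and the uniform law on the square, which answers a question in Talagrand's book \cite{T}. On the line, Goldman and Trevisan \cite{GT} found the limit for $s\in(0,1)$, $s\ne\frac12$, and left the critical exponent open. For $d\ge3$ we have $s>1$, and \eqref{e1.1} is no longer a Kantorovich distance. As far as we know, the existence of a limit was not known in any of these dimensions, even for the uniform law.

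We prove it here for all $d\ge3$ and all $\mu$ satisfying (ii) (Theorem \ref{t2.1}). The answer depends on the parity of $d$, and so does the proof.

For even $d$, the constraint on $D^kf$ is pointwise, and the contributions of different scales to $D^kf(x)$ add up like the increments of a martingale. The idea of using the logarithm of the frequency as the time of a martingale variational problem, and of lifting the controls of that problem back to random fields, is due to \cite{AGGT} in the case $d=2$, $k=1$. In Section \ref{s3} we carry it out for derivatives of any order. We work directly with the Poisson noise, and we restore the constraint by a truncation of order $k$ which loses only a factor close to $1$. The latter is a quantitative form of M\"uller's sharp truncation theorem \cite{M}. We also show that the linearized ansatz never gives the right constant.

For odd $d$, each difference quotient in \eqref{e1.2} sees essentially one scale, and there is no martingale. The value turns out to be subadditive in the number of scales, and we show in Section \ref{s4} that local optimizers can be glued together with negligible loss. (Approximate additivity in the number of scales is used by Otto, Palmieri and Wagner \cite{OPW} for a different critical problem.) Section \ref{s5} treats other H\"older norms and Zolotarev's distance. The constants are characterized exactly, but we do not have closed formulas for them.

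\bigskip\noindent{\bf Notation.} The norm of $L^p(\R^d)$ is $|\cdot|_p$, and $\|\cdot\|_{L^p}$ is the norm of random variables. On $\cE$, the Euclidean norm and scalar product are $|\cdot|$ and $a\cdot b$, the dual norm of $\|\cdot\|$ is $\|\cdot\|_*$, and $B=\{a;\ \|a\|\le1\}$. The formal adjoint of $D^k$ is $(D^k)^*$, so that $(D^k)^*D^k=(-\Delta)^k$. We denote by $\omega_d$ the volume of the unit ball of $\R^d$ and by $\cD_j$ the family of half-open dyadic cubes of side $2^{-j}$. For a cube $Q$, $|Q|$ is its volume and $tQ$ its concentric dilate. We put $\hat f(\kappa)=\int e^{-i\kappa\cdot x}f(x)dx$, $\langle\xi,f\rangle=\int f\,d\xi$, and, for $n\ge3$,
$$L=\frac{\log n}d,\qquad a_n=\sqrt{\log n}\ \ (d\text{ even}),\qquad a_n=\log n\ \ (d\text{ odd}).$$
Fix a smooth radial $\chi:\R^d\to[0,1]$, equal to $1$ for $|\kappa|\le1$ and to $0$ for $|\kappa|\ge2$. Let $P_t$ be the Fourier multiplier $\chi(e^{-t}\kappa)$. By Taylor's formula, for bounded $f$,
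\begin{equation}\label{e1.3}
|f-P_tf|_\infty\le Ce^{-st}[f],\qquad |D^qf|_\infty\le C|f|_\infty^{1-q/s}[f]^{q/s},\quad 0\le q<s.
\end{equation}
A {\it mollifier} is a function $\varphi\in C_0^\infty(\{|x|<1\})$ with $\int\varphi=1$ whose moments of orders $1,\dots,k$ vanish, and $\varphi_r=r^{-d}\varphi(\cdot/r)$. There are mollifiers with $|\varphi|_1$ arbitrarily close to $1$: take a very concentrated smooth probability density and correct its small moments by fixed test functions. Constants $C$ never depend on $n$. All suprema below can be taken over countable sets.

\section{The limit theorem and its reduction to step densities}\label{s2}

The main result is the following.

\begin{theorem}\label{t2.1}
Assume {\rm(i), (ii)}, and let $\rho$ be the density of the absolutely continuous part of $\mu$. Then
\begin{equation}\label{e2.1}
\lim_{n\to\infty}\frac{\sqrt n}{a_n}\,\|\mu_n-\mu\|_\cF=c_d\int_{\R^d}\sqrt\rho\,dx
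\end{equation}
almost surely and in $L^p$ for every $p<\infty$. The constant $c_d\in(0,\infty)$ depends only on $d$ and $\|\cdot\|$. It is given by \eqref{e3.1} for even $d$ and by \eqref{e4.2} for odd $d$.
\end{theorem}

In particular, the factor $\log n$ of the chaining bound is the true one in odd dimensions only. The limit does not depend on $R$, and it vanishes exactly when $\mu$ is singular.

\pf{Proof of Theorem \ref{t2.1}} For a finite measure $\nu$, let $N_{n\nu}$ be a Poisson process with intensity $n\nu$, and put
$$\xi_n^\nu=n^{-1/2}(N_{n\nu}-n\nu),\qquad \Gamma_n(\nu)=a_n^{-1}\,\E\|\xi_n^\nu\|_\cF.$$
We have $\E|\langle\xi_n^\nu,g\rangle|^2=\int|g|^2d\nu$, and the mean total variation of $\xi_n^\nu$ is at most $2\sqrt n\,\nu(\R^d)$. Since $e^{-sL}=n^{-1/2}$, \eqref{e1.3} gives
\begin{equation}\label{e2.2}
\E\sup_{g\ {\rm bounded},\ [g]\le1}|\langle\xi_n^\nu,g-P_Lg\rangle|\le C\nu(\R^d).
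\end{equation}
A {\it step density} is a function $\sigma^2$, where
\begin{equation}\label{e2.3}
\sigma=\sum_i\sigma_i1_{Q_i},\qquad\sigma_i>0,
\end{equation}
and the $Q_i$ are finitely many distinct cubes of some $\cD_{j_0}$, $j_0\ge0$. The heart of the matter is the next proposition, proved in Sections \ref{s3} and \ref{s4}.

\begin{proposition}\label{p2.2}
For every step density, $\Gamma_n(\sigma^2dx)\to c_d\int\sigma\,dx$.
\end{proposition}

We pass from step densities to general laws in the way that is usual for Euclidean functionals (see \cite{BB}). This requires a local estimate, which we prove by the Fourier method of Bobkov and Ledoux \cite{BL}.

\begin{lemma}\label{l2.3}
Let $Q\in\cD_j$, $j\ge0$, and let $\nu$ be a finite measure carried by $Q$. Then, with $C$ independent of $Q$ and $\nu$,
$$\E\|\xi_n^\nu\|_\cF\le C\big(a_n(|Q|\nu(Q))^{1/2}+\nu(Q)^{1/2}+\nu(Q)\big).$$
\end{lemma}

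\pf{Proof} Let $f\in\cF$, and let $f_0$ be its Taylor polynomial of order $\lceil s\rceil-1$ at the centre of $Q$. Its coefficients are bounded by \eqref{e1.3}, so $\E\sup_f|\langle\xi_n^\nu,f_0\rangle|\le C\nu(Q)^{1/2}$.

Let $g$ be the product of $f-f_0$ with a rescaled standard cutoff function, equal to $1$ on $Q$ and supported in $2Q$. We have $|D^q(f-f_0)|\le C2^{-j(s-q)}$ on $2Q$ for $q\le k$. Hence $[g]\le C$ and $|D^qg|_\infty\le C$ for $q\le k$. We claim that
\begin{equation}\label{e2.4}
\int_{|\kappa|\le2e^L}(1+|\kappa|)^d|\hat g|^2d\kappa\le C|Q|\,\frac{a_n^2}{\log n}.
\end{equation}
For even $d$ this is Plancherel's theorem. For odd $d$ we have
$$|D^kg(\cdot+h)-D^kg|_2^2\le C|Q||h|.$$
Applying Plancherel's theorem with the coordinate vectors $h$ of length $1/\lambda$, we see that each shell $\lambda\le|\kappa|\le2\lambda$, $\lambda\ge1$, contributes at most $C|Q|$. So does the ball $|\kappa|\le1$, and \eqref{e2.4} follows. On the other hand,
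$$\E\int_{|\kappa|\le2e^L}(1+|\kappa|)^{-d}|\hat\xi_n^\nu|^2d\kappa\le C\nu(Q)\log n.$$
By the Cauchy--Schwarz inequality, $\E\sup_f|\langle\xi_n^\nu,P_Lg\rangle|\le Ca_n(|Q|\nu(Q))^{1/2}$. The remaining term is bounded by \eqref{e2.2}. $\Box$

\pf{Proof of Theorem \ref{t2.1} (continued)} Superposition of independent Poisson processes and Jensen's inequality give
\begin{equation}\label{e2.5}
\Gamma_n(\nu)\le\Gamma_n(\nu+\nu')\le\Gamma_n(\nu)+\Gamma_n(\nu').
\end{equation}
Hence $|\Gamma_n(\nu)-\Gamma_n(\nu')|\le\Gamma_n(|\nu-\nu'|)$. Summing Lemma \ref{l2.3} over the unit cubes, we get
\begin{equation}\label{e2.6}
\limsup_{n\to\infty}|\Gamma_n(\nu)-\Gamma_n(\nu')|\le C\Lambda(|\nu-\nu'|).
\end{equation}
If $\nu$ is singular with compact support, the same lemma yields
$$\limsup_{n\to\infty}\Gamma_n(\nu)\le C\int\sqrt{\nu_j}\,dx,\qquad \nu_j=\sum_{Q\in\cD_j}\frac{\nu(Q)}{|Q|}1_Q,\quad j\ge0.$$
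The functions $\sqrt{\nu_j}$ are bounded in $L^2$, vanish outside a fixed ball and tend to $0$ a.e. Therefore $\Gamma_n(\nu)\to0$.

By (ii), for each $\ep>0$ there are a step density $\sigma^2$ and a compactly supported singular measure $\nu$ such that $\Lambda(|\mu-\sigma^2dx-\nu|)\le\ep$. Then
$$\int|\sqrt\rho-\sigma|\,dx\le\int|\rho-\sigma^2|^{1/2}dx\le\ep.$$
So \eqref{e2.5}, \eqref{e2.6} and Proposition \ref{p2.2} imply $\Gamma_n(\mu)\to c_d\int\sqrt\rho\,dx$. We can realize $N_{n\mu}$ as $\sum_{i\le N}\delta_{X_i}$, with an independent Poisson variable $N$ of mean $n$. Then $\|N_{n\mu}-n\mu_n\|_\cF\le R|N-n|$, and so the expectations in \eqref{e2.1} converge to the asserted limit.

Put $\Sigma_n=n(\mu_n-\mu)$. Changing one point changes $\|\Sigma_n\|_\cF$ by at most $2R$. By McDiarmid's inequality \cite{McD},
\begin{equation}\label{e2.7}
\mathbb P\big(\,|\,\|\Sigma_n\|_\cF-\E\|\Sigma_n\|_\cF|>u\sqrt n\,\big)\le2e^{-u^2/(2R^2)}.
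\end{equation}
This gives the convergence in $L^p$. Since $a_n^2\ge\log n$, it also gives almost sure convergence along $n_l=\lfloor(1+\delta)^l\rfloor$, for each $\delta\in(0,\frac12)$.

Let $M_l=\max_{n_l\le n\le n_{l+1}}\|\Sigma_n-\Sigma_{n_l}\|_\cF$. Doob's inequality and the $L^2$ bound just proved give $\E M_l\le C\sqrt{\delta n_l}\,a_{n_l}$ for large $l$. McDiarmid's inequality applies to $M_l$ as well. By the Borel--Cantelli lemma,
$$\limsup_{l\to\infty}\frac{M_l}{\sqrt{n_l}\,a_{n_l}}\le C\sqrt\delta\quad\text{a.s.}$$
Letting $\delta\to0$ along a sequence completes the proof. $\Box$

\begin{remark}\rm
By the first inequality in \eqref{e2.5}, the lower limit of the expectations in \eqref{e2.1} is at least $c_d\int\sqrt\rho\,dx$ for every probability measure $\mu$, without (ii). In particular, they tend to infinity if $\sqrt\rho\notin L^1$.
\end{remark}

In the next two sections $\sigma$ is fixed as in \eqref{e2.3}, and constants may depend on it. We write $\xi_n$ for $\xi_n^{\sigma^2dx}$, $A$ for the union of the $Q_i$, and $O$ for the union of their interiors.

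\section{The limit in even dimensions}\label{s3}

Let $d=2k$. Let $d\theta$ be the uniform probability on an open hemisphere $\SS_+$ of the unit sphere. Let $W$ be a white noise on $[0,1]\times\SS_+$ with intensity $dt\,d\theta$, on its canonical probability space and with its natural filtration. By the It\^o representation theorem, every $\cE$-valued square integrable variable can be written uniquely as
$$Y=\E Y+\int_0^1\!\!\int_{\SS_+}h(t,\theta)\,W(dt,d\theta),$$
with a predictable square integrable integrand $h$.

Put $e(\theta)=\theta^{\otimes k}$. These are unit tensors, and they span $\cE$. Let $\cP$ be the space of centred variables $Y$ whose integrand is a.e. parallel to $e(\theta)$, and let $\cS$ be the space of centred variables whose integrand is a.e. orthogonal to $e(\theta)$. Define
$$J(t)=\int_0^t\!\!\int_{\SS_+}e(\theta)\,W(dr,d\theta),\qquad J=J(1),$$
so that $\E|J|^2=1$, and
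\begin{equation}\label{e3.1}
\gamma=\sup\{\E[V\cdot J];\ V\in\cP,\ \|V\|\le1\text{ a.s.}\},\qquad c_d=(2\pi)^{-d/2}\omega_d^{1/2}\,\gamma.
\end{equation}
For instance, if $d=4$, then $V$ is the terminal value of a martingale of symmetric $4\times4$ matrices, and $c_4=\gamma/(4\sqrt2\,\pi)$.

\begin{lemma}\label{l3.1}
The supremum in \eqref{e3.1} is attained, and
\begin{equation}\label{e3.2}
0<\gamma=\inf_{S\in\cS}\E\|J+S\|_*<\E\|J\|_*.
\end{equation}
\end{lemma}

\pf{Proof} Let $\gamma'$ be the infimum. Since $\cP\perp\cS$, we have $\gamma\le\gamma'$. By the Hahn--Banach theorem in $L^1$, there is $V$ with $\|V\|\le1$ a.s., $V\perp\cS$ and $\E[V\cdot J]=\gamma'$. The integrand of $V$ is parallel to $e(\theta)$. Then $\frac12(V(W)-V(-W))$ belongs to $\cP$, takes values in $B$ and has the same pairing with $J$. So $\gamma=\gamma'$ and the supremum is attained.

Let $\tau$ be the minimum of $1$ and the exit time of $J(\cdot)$ from the interior of $B$. As in \cite{HWWM}, the choice $V=J(\tau)$ gives $\gamma\ge\E\tau>0$.

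Suppose that $\gamma=\E\|J\|_*$. A maximizer $V$ then satisfies $V\cdot J=\|J\|_*$ a.s. Since $J$ is a nondegenerate Gaussian vector, $V$ is a.s. the gradient of $\|\cdot\|_*$ at $J$. Put $u(t,y)=\E\|y+J-J(t)\|_*$. By It\^o's formula, the integrand of $V$ is $D^2u(t,J(t))e(\theta)$. By continuity, each $e(\theta)$ is therefore an eigenvector of $D^2u(t,y)$, for all $t\in(0,1)$ and $y\in\cE$.

The eigenvalue is continuous in $\theta$ and takes finitely many values, so it does not depend on $\theta$. Hence $D^2u=\lambda(t,y)\,{\rm Id}$. As $\dim\cE\ge2$, symmetry of the third derivatives shows that $\lambda$ does not depend on $y$. Since $u(t,\cdot)$ is Lipschitz, it must be affine. This contradicts $u(t,y)\ge\|y\|_*$. $\Box$

\medskip We now build random fields which imitate $W$. Call a scalar or $\cE$-valued function $b$ {\it admissible} if it is smooth on the whole unit sphere and $b(-\theta)=(-1)^kb(\theta)$. The restrictions of such functions are dense in $L^2(\SS_+)$. For admissible $b$ and $I=(t,t']\subset[0,1]$, put $W(I,b)=\int_I\int_{\SS_+}b\,dW$. Put also
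$$\beta_n^2=(2\pi)^{-d}\omega_d\log n,$$
and define a real Schwartz kernel $K_n$ by
$$\hat K_n(\kappa)=\beta_n^{-1}\,i^k|\kappa|^{-k}\,b\Big(\frac\kappa{|\kappa|}\Big)\big(\chi(e^{-t'L}\kappa)-\chi(e^{-tL}\kappa)\big).$$
Its spectrum lies in $e^{tL}\le|\kappa|\le2e^{t'L}$. We set
$$G_n[I,b]=K_n*\xi_n,\qquad\Psi_n[I,b]=(-\Delta)^{-k}G_n[I,b],\qquad J_n=G_n[(0,1],e].$$

\begin{lemma}\label{l3.2}
Let $G_n=G_n[I,b]$, $\Psi_n=\Psi_n[I,b]$ and $p<\infty$. Uniformly in $x$ and $n$,
\begin{gather}
\|\partial^\alpha G_n(x)\|_{L^p}\le Ce^{|\alpha|t'L},\label{e3.3}\\
\|\partial^\alpha\Psi_n(x)\|_{L^p}\le Ce^{-(2k-|\alpha|)tL}\quad\text{if }|\alpha|\le2k,\label{e3.4}\\
\|G_n(x)\|_{L^2}\le C(1+|x|)^{-d-1}.\label{e3.5}
\end{gather}
If $x$ is not on the boundary of any $Q_i$, each finite family $(G_n[I_l,b_l](x))_l$ converges in law to $(\sigma(x)W(I_l,b_l))_l$.
\end{lemma}

\pf{Proof} It suffices to consider scalar $b$. Let $K$ be a real kernel with
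$$|\hat K(\kappa)|\le M\beta_n^{-1}|\kappa|^{-k}1_{\{1\le|\kappa|\le2e^L\}}.$$
Since $d=2k$, we have $|K|_2\le CM$ and $|K|_\infty\le CM\sqrt n/\beta_n$. The variable $K*\xi_n(x)$ is centred, and its cumulant of order $q\ge2$ satisfies
\begin{equation}\label{e3.6}
\Big|n^{1-q/2}\int K(x-y)^q\sigma(y)^2dy\Big|\le C_qM^q\beta_n^{2-q}.
\end{equation}
So $\|K*\xi_n(x)\|_{L^p}\le C_pM$. This proves \eqref{e3.3} and \eqref{e3.4}.

Next, $|\partial^\alpha\hat K_n|\le C\beta_n^{-1}|\kappa|^{-k-|\alpha|}1_{\{|\kappa|\ge1\}}$, which is integrable if $|\alpha|>k$. Therefore
\begin{equation}\label{e3.7}
|K_n(x)|\le C_m\beta_n^{-1}|x|^{-m}\quad\text{for every integer }m>k.
\end{equation}
As $\sigma$ has compact support, \eqref{e3.5} follows.

Finally, let $K_n,K_n'$ correspond to $(I,b)$ and $(I',b')$. Since $\sigma$ is constant near $x$, \eqref{e3.7} shows that the covariance of the two fields at $x$ is $\sigma(x)^2\int K_nK_n'+o(1)$. By Plancherel's theorem and polar coordinates,
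$$\int K_nK_n'\,dx=\frac{d\,\omega_d}{(2\pi)^d\beta_n^2}\big(L|I\cap I'|+O(1)\big)\int_{\SS_+}bb'\,d\theta\ \longrightarrow\ |I\cap I'|\int_{\SS_+}bb'\,d\theta.$$
By \eqref{e3.6}, the cumulants of order $q\ge3$ of any fixed linear combination of the fields tend to $0$. $\Box$

\medskip We call a variable {\it simple} if it is a finite sum
\begin{equation}\label{e3.8}
Y=\sum_lF_l(\mathbf W_l)\,W(I_l,b_l),\qquad I_l=(t_l,t_l'],\quad t_l>0.
\end{equation}
Here $b_l$ is admissible and $\cE$-valued, and $F_l$ is a smooth scalar function which is bounded together with all its derivatives. The vector $\mathbf W_l$ consists of finitely many scalar variables $W(I,b)$ with $I\subset[0,t_l-\delta]$, for some $\delta\in(0,\min_lt_l)$.

The usual approximation of predictable integrands by elementary ones shows that simple variables are dense among the centred square integrable variables. Let $\mathsf p(\theta)$ be the orthogonal projection of $\cE$ onto $\R e(\theta)$. It is smooth and even in $\theta$, so it preserves admissibility. The orthogonal projections onto $\cP$ and $\cS$ act on \eqref{e3.8} by $b_l\mapsto\mathsf pb_l$ and $b_l\mapsto(1-\mathsf p)b_l$. Hence the simple variables with $\mathsf pb_l=b_l$ for all $l$ are dense in $\cP$, and those with $\mathsf pb_l=0$ for all $l$ are dense in $\cS$. We call them simple elements of $\cP$ and $\cS$.

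\begin{lemma}\label{l3.3}
Let $\eta\in C_0^\infty(O)$. Let either $Y$ be a simple element of $\cP$ and $\cA=D^k(D^k)^*$, or $Y$ be a simple element of $\cS$ and $\cA=(-\Delta)^k-D^k(D^k)^*$. Then there are smooth random $\cE$-valued fields $\psi_n$, supported in ${\rm supp}\,\eta$, such that:
\begin{itemize}
\item[\rm(a)] $\sup_x\|\partial^\alpha\psi_n(x)\|_{L^2}\to0$ if $|\alpha|<2k$;
\item[\rm(b)] $\sup_{x,n}\|\cA\psi_n(x)\|_{L^p}<\infty$ for every $p<\infty$;
\item[\rm(c)] for a.e. $x$, $(\cA\psi_n(x),J_n(x))$ converges in law to $(\eta(x)Y,\sigma(x)J)$.
\end{itemize}
\end{lemma}

\pf{Proof} The operator $\cA$ has the symbol $|\kappa|^{2k}\mathsf p(\kappa/|\kappa|)$ in the first case and $|\kappa|^{2k}(1-\mathsf p(\kappa/|\kappa|))$ in the second. In both cases $\cA\Psi_n[I_l,b_l]=G_n[I_l,b_l]$. Let $\mathbf G_{l,n}$ be obtained from $\mathbf W_l$ by replacing each $W(I,b)$ with $G_n[I,b]$. Define
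$$\psi_n=\sum_lg_{l,n}\Psi_n[I_l,b_l],\qquad g_{l,n}=\frac\eta\sigma\,F_l\Big(\frac{\mathbf G_{l,n}}\sigma\Big),$$
and recall that $\sigma$ is positive and locally constant in $O$. By the chain rule, H\"older's inequality and \eqref{e3.3},
$$\|D^qg_{l,n}(x)\|_{L^p}\le Ce^{q(t_l-\delta)L},\qquad q\ge0.$$
Together with \eqref{e3.4} and Leibniz' rule, this gives (a).

In the expansion of $\cA\psi_n$, a term with $q\ge1$ derivatives on $g_{l,n}$ has $L^p$ norm at most $Ce^{q(t_l-\delta)L}e^{-qt_lL}\le Ce^{-\delta L}$. The other terms add up to $\sum_lg_{l,n}G_n[I_l,b_l]$. So (b) and (c) follow from Lemma \ref{l3.2}. $\Box$

\medskip The test functions produced by this lemma satisfy the constraint only approximately. The following deterministic lemma corrects them. It is a version of the theorem of M\"uller \cite{M}, with the bounds that we need.

\begin{lemma}\label{l3.4}
For every $\delta\in(0,1)$ there is $C_\delta$ with the following property. If $f\in C_0^\infty(O)$ and $h={\rm dist}(D^kf,B)$, then there is $g\in\cF$ such that
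\begin{equation}\label{e3.9}
|D^k(f-g)|_2\le C\delta+C_\delta(|h|_2+|f|_2),
\end{equation}
where $C$ depends neither on $\delta$ nor on $f$.
\end{lemma}

\pf{Proof} Take a mollifier with $|\varphi|_1\le1+\delta$, and let $\tau\in(0,1)$ be fixed below. Let $M$ be the centred Hardy--Littlewood maximal operator and put $U=\{Mh>\tau^{d+1}\}$. This set is open and bounded. Moreover, $h\le\tau^{d+1}$ outside $U$ and $|U|\le C\tau^{-2d-2}|h|_2^2$.

Let $(\zeta_i)$ be a Whitney partition of unity of $U$ (see \cite[Chapter VI]{St}). Thus $0\le\zeta_i\in C_0^\infty(U)$, the supports are locally finite in $U$ and have bounded overlap, and $\sum\zeta_i=1_U$. There are numbers $r_i$, comparable to ${\rm dist}(x,U^c)$ on ${\rm supp}\,\zeta_i$, such that $|D^q\zeta_i|\le Cr_i^{-q}$. Define
$$f_i=f*\varphi_{\tau r_i},\qquad\tilde f=f+\sum_i\zeta_i(f_i-f).$$
For $q\le k$ we have $|D^q(f_i-f)|_\infty\le C_\delta r_i^{k-q}|D^kf|_\infty$. So the terms of the series are bounded in $C^k$, and the series converges in $W^{k,2}$. Consequently $\tilde f\in W^{k,\infty}$, and $D^k\tilde f=D^kf$ a.e. outside $U$. There, $\|D^k\tilde f\|\le1+C\tau$.

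Now let $x\in U$ and $r={\rm dist}(x,U^c)$. Let $B'$ be the ball with centre $x$ and radius $C\tau r$, where $C$ is so large that $\tau r_i\le C\tau r$ whenever $x\in{\rm supp}\,\zeta_i$. This ball lies in a ball of radius $(C+1)r$ centred at a point of $U^c$. Hence the mean of $h$ over $B'$ is at most $C\tau^{-d}\tau^{d+1}=C\tau$. In particular, the mean of $|D^kf|$ over $B'$ is at most $C$.

By Poincar\'e's inequality, there is a polynomial $w$ of degree less than $k$ such that the mean of $|f-w|$ over $B'$ is at most $C(\tau r)^k$. Convolution with $\varphi_{\tau r_i}$ preserves $w$. Thus, if $x\in{\rm supp}\,\zeta_i$,
$$\|D^kf_i(x)\|\le1+\delta+C_\delta\tau,\qquad|D^{k-q}(f_i-w)(x)|\le C_\delta(\tau r)^q,\quad1\le q\le k.$$
Near $x$ we have $\tilde f-w=\sum\zeta_i(f_i-w)$, so Leibniz' rule gives $\|D^k\tilde f(x)\|\le1+\delta+C_\delta\tau$. We fix $\tau=\tau(\delta)$ so small that $[\tilde f]\le1+2\delta$.

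Since $|\tilde f|\le C_\delta Mf$, we have $|\tilde f|_2\le C_\delta|f|_2$. Optimizing in $t$ the inequality $|\tilde f|_\infty\le Ce^{st}|\tilde f|_2+Ce^{-st}[\tilde f]$, which follows from \eqref{e1.3}, we get $|\tilde f|_\infty\le C_\delta|f|_2^{1/2}$. So there is $\ep_\delta>0$ such that $g=\tilde f/(1+2\delta)$ belongs to $\cF$ whenever $|f|_2\le\ep_\delta$. In that case \eqref{e3.9} follows from
$$|D^k(f-\tilde f)|_2\le C|U|^{1/2}+|h|_2,\qquad|D^k(\tilde f-g)|_2\le C\delta(|O|+|U|)^{1/2}.$$
If $|f|_2>\ep_\delta$, we take $g=0$ and use $|D^kf|_2\le C|O|^{1/2}+|h|_2$. $\Box$

\pf{Proof of Proposition \ref{p2.2} for even $d$} By definition, $(D^k)^*J_n=\beta_n^{-1}(P_L-P_0)\xi_n$. The kernel of $P_0$ is a Schwartz function, so $\E|P_0\xi_n|_1\le C$. Together with \eqref{e2.2}, this gives
$$\beta_n^{-1}\E\|\xi_n\|_\cF=\E T_n+o(1),\qquad T_n=\sup_{g\in\cF}\int D^kg\cdot J_n\,dx.$$
We must therefore show that $\E T_n\to\gamma\int\sigma\,dx$. Fix $\eta\in C_0^\infty(O)$ with $0\le\eta\le1$. The moment bounds in Lemmas \ref{l3.2} and \ref{l3.3}, together with \eqref{e3.5}, justify the passages to the limit below.

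For the upper bound, let $S$ be a simple element of $\cS$. Apply Lemma \ref{l3.3} to $S$, with the cutoff function $\eta\sigma\in C_0^\infty(O)$. Since $(D^k)^*\cA=0$, we may add $\cA\psi_n$ to $J_n$ without changing $T_n$. Hence
$$\E T_n\le\int\E\|J_n+\cA\psi_n\|_*\,dx\ \longrightarrow\ \int\sigma(x)\,\E\|J+\eta(x)S\|_*\,dx.$$
Let $\eta\uparrow1_O$ and take the infimum over $S$. By \eqref{e3.2}, $\limsup\E T_n\le\gamma\int\sigma\,dx$.

For the lower bound, let $V$ be a maximizer in \eqref{e3.1}, and let $Y$ be a simple element of $\cP$ with $\|Y-V\|_{L^2}\le\ep$. Apply Lemma \ref{l3.3} to $Y$ and $\eta$, and put
$$f_n=(D^k)^*\psi_n\in C_0^\infty(O),\qquad h_n={\rm dist}(D^kf_n,B).$$
Then $D^kf_n=\cA\psi_n$. By (a), $\E|f_n|_2^2\to0$. Since $\eta V\in B$, (b) and (c) give
\begin{gather*}
\lim_{n\to\infty}\E|h_n|_2^2=\int\E\,{\rm dist}(\eta Y,B)^2dx\le|O|\ep^2,\\
\lim_{n\to\infty}\E\int D^kf_n\cdot J_n\,dx=\E[Y\cdot J]\int\eta\sigma\,dx\ge(\gamma-\ep)\int\eta\sigma\,dx.
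\end{gather*}
By Lemma \ref{l3.4}, for every realization,
$$T_n\ge\int D^kf_n\cdot J_n\,dx-|J_n|_2\big(C\delta+C_\delta(|h_n|_2+|f_n|_2)\big).$$
Since $\E|J_n|_2^2\le C$ by \eqref{e3.5}, we obtain
$$\liminf_{n\to\infty}\E T_n\ge(\gamma-\ep)\int\eta\sigma\,dx-C\delta-C_\delta\ep.$$
It remains to let $\ep\to0$, then $\delta\to0$, and then $\eta\uparrow1_O$. $\Box$

\begin{remark}\rm
The field $J_n$ is the one given by the linear equation for the least squares problem. Using it without correction, in analogy with \cite{CLPS,AST}, yields the constant $\E\|J\|_*$ in place of $\gamma$. By \eqref{e3.2}, this is too large for every choice of the norm.
\end{remark}

\section{The limit in odd dimensions}\label{s4}

Let $d=2k+1$. Let $\Pi_j$ be the orthogonal projection onto the functions which are polynomials of degree at most $k$ on each cube of $\cD_j$. It acts on each such cube separately, and Taylor's formula gives
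\begin{equation}\label{e4.1}
|f-\Pi_jf|\le C2^{-js}[f]_Q\quad\text{on }Q\in\cD_j.
\end{equation}
Let $\xi$ be a white noise on $\R^d$ and $Q_0=[0,1)^d$. For $m\ge1$ define
\begin{equation}\label{e4.2}
v_m=\E\sup_{[f]_{Q_0}\le1}\langle\xi,1_{Q_0}(\Pi_m-\Pi_0)f\rangle,\qquad c_d=\frac1{d\log2}\,\inf_{m\ge1}\frac{v_m}m.
\end{equation}
By \eqref{e4.1}, the supremum is over a bounded subset of a finite-dimensional space. So $v_m<\infty$.

\begin{lemma}\label{l4.1}
The sequence $v_m/m$ converges to its infimum, which is positive.
\end{lemma}

\pf{Proof} When $Q_0$ is mapped onto $Q\in\cD_j$, the test functions are multiplied by $2^{-js}=|Q|^{1/2}$. The white noise contributes another factor $|Q|^{1/2}$. Hence
\begin{equation}\label{e4.3}
\E\sup_{[f]_Q\le1}\langle\xi,1_Q(\Pi_{j+m}-\Pi_j)f\rangle=|Q|\,v_m.
\end{equation}
Write $\Pi_{j+m}-\Pi_0=(\Pi_j-\Pi_0)+(\Pi_{j+m}-\Pi_j)$, and optimize the second part on each cube of $\cD_j$ separately. This gives $v_{j+m}\le v_j+v_m$, and the convergence follows from Fekete's lemma.

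For the positivity, we choose signs independently in a wavelet-type expansion, as is standard for H\"older classes. Take $\psi\in C_0^\infty((0,1)^d)$ with $|\psi|_2=1$, orthogonal to the polynomials of degree at most $k$. For a dyadic cube $Q\subset Q_0$, let $\psi_Q$ be its $L^2$-normalized copy on $Q$, and let $\ep_Q$ be the sign of $\langle\xi,\Pi_m\psi_Q\rangle$. Put
$$f=\sum_{j=0}^{m-1}f_j,\qquad f_j=\sum_{Q\in\cD_j,\ Q\subset Q_0}\ep_Q|Q|\psi_Q.$$
We have $|D^kf_j(x)-D^kf_j(y)|\le C\min(2^{-j/2},2^{j/2}|x-y|)$. Summing over $j$ gives $[f]\le C$, independently of $m$ and of the signs. Since $\Pi_0f=0$,
$$Cv_m\ge\sum_{j=0}^{m-1}\ \sum_{Q\in\cD_j,\ Q\subset Q_0}|Q|\,\E|\langle\xi,\Pi_m\psi_Q\rangle|=\sqrt{\frac2\pi}\,\sum_{l=1}^m|\Pi_l\psi|_2.$$
Finally, $|\Pi_l\psi|_2\to1$ as $l\to\infty$. $\Box$

\medskip Let $\cG$ be the set of functions $f$ on $A$ such that $[f]_{Q_i}\le1$ for every $i$. No compatibility between different cubes is required. The next lemma turns such a function into a multiple, close to $1$, of an element of $\cF$.

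\begin{lemma}\label{l4.2}
For every $\ep\in(0,1)$ there are a constant $C_\ep$ and a map $\Theta:\cG\to(1+\ep)\cF$ such that
$$[f-\Theta f]_Q\le C_\ep2^{-j/2}$$
whenever $f\in\cG$ and $Q\in\cD_j$ is contained in one of the cubes $(1-\ep)Q_i$.
\end{lemma}

\pf{Proof} Let $\eta$ be smooth, with $0\le\eta\le1$, equal to $1$ on the cubes $(1-\ep)Q_i$ and supported in the union of the cubes $(1-\ep/2)Q_i$. Put $Q_i'=(1-\ep/4)Q_i$. Fix a mollifier $\varphi$ and set $f^t=f*\varphi_{e^{-t}}$. If $T$ is large and $t\ge T$, the values of $f^t$ on $Q_i'$ involve only the values of $f$ on $Q_i$. By Taylor's formula, on $Q_i'$,
\begin{equation}\label{e4.4}
|D^q(f-f^t)|\le Ce^{-t/2}\quad(q\le k),\qquad|D^{k+1}f^t|\le Ce^{t/2}.
\end{equation}
Define
$$u=\frac1T\int_T^{2T}(f-f^t)\,dt,\qquad\Theta f=\eta u.$$
Let $x,y\in Q_i'$ with $|x-y|=e^{-r}$, and write $\partial g=D^kg(x)-D^kg(y)$. We use the second bound in \eqref{e4.4} if $t<r$ and the first one if $t\ge r$. This gives
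$$\|\partial(f-f^t)-1_{\{t<r\}}\,\partial f\|\le Ce^{-|t-r|/2}|x-y|^{1/2}.$$
Averaging in $t$, we get $[u]_{Q_i'}\le1+C/T$. Moreover, $|D^qu|\le Ce^{-T/2}$ on $Q_i'$ for $q\le k$. By Leibniz' rule,
$$[\eta u]_{Q_i'}\le1+C/T+C_\ep e^{-T/2}.$$
Now suppose that $x,y\in\R^d$ do not lie in a common cube $Q_i'$. Then either both are outside ${\rm supp}\,\eta$, or $|x-y|\ge\ep2^{-j_0}/8$. In both cases the difference quotient of $D^k(\eta u)$ is at most $C_\ep e^{-T/2}$. Since also $|\eta u|_\infty\le Ce^{-T/2}$, we have $\Theta f\in(1+\ep)\cF$ once $T=T(\ep)$ is large.

On $(1-\ep)Q_i$ we have $f-\Theta f=T^{-1}\int_T^{2T}f^tdt$. By \eqref{e4.4}, its derivatives of order $k+1$ are bounded by $Ce^T$. This gives the last assertion. $\Box$

\pf{Proof of Proposition \ref{p2.2} for odd $d$} We start with an estimate for a single scale. Let $j\ge j_0$. Let $\zeta$ be a random linear functional such that $\E\langle\zeta,h\rangle^2\le\vartheta^2|h|_2^2$ for all $h$ in the range of $1_A\Pi_{j+1}$. Let $g$ range over a family of functions with $[g]_Q\le M_Q$ for all $Q\in\cD_j$, $Q\subset A$. Then
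\begin{equation}\label{e4.5}
\E\sup_g|\langle\zeta,1_A(\Pi_{j+1}-\Pi_j)g\rangle|\le C\vartheta\sum_{Q\in\cD_j,\ Q\subset A}M_Q|Q|.
\end{equation}
Indeed, $1_Q(\Pi_{j+1}-\Pi_j)g$ lies in a space whose dimension depends only on $d$. By \eqref{e4.1}, its $L^2$ norm is at most $CM_Q2^{-js}|Q|^{1/2}=CM_Q|Q|$. Expanding it in an orthonormal basis gives \eqref{e4.5}.

Put $m_n=\lfloor d^{-1}\log_2n\rfloor$ and $l_n=m_n-\lfloor\sqrt{m_n}\rfloor$, with $n$ so large that $l_n>j_0$. For $f\in\cF$, \eqref{e4.1} gives $|f-\Pi_{m_n}f|\le Cn^{-1/2}$. So this part of $f$ contributes $O(1)$ to $\E\|\xi_n\|_\cF$. So does $1_A\Pi_{j_0}f$, which stays in a bounded subset of a fixed finite-dimensional space. By \eqref{e4.5}, the levels $l_n\le j<m_n$ contribute $O(\sqrt{m_n})$. Thus
\begin{equation}\label{e4.6}
\E\|\xi_n\|_\cF=\E\sup_{f\in\cF}\langle\xi_n,(\Pi_{l_n}-\Pi_{j_0})f\rangle+o(\log n).
\end{equation}

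We next replace $\xi_n$ by $\sigma\xi$. For $Q\in\cD_{l_n}$, $Q\subset Q_i$, test $\xi_n$ against an orthonormal basis of the polynomials of degree at most $k$ on $Q$, obtained by rescaling a fixed basis on $Q_0$. The resulting vectors are centred and independent for different $Q$. Each has covariance $\sigma_i^2\,{\rm Id}$, and its law depends only on $\sigma_i$ and on $n|Q|$, which tends to infinity. By the central limit theorem and the convergence of second moments, this law tends to $N(0,\sigma_i^2\,{\rm Id})$ in the quadratic Wasserstein distance.

Couple these vectors optimally with Gaussian ones, independently for different $Q$. This realizes $\xi_n$ and $\Pi_{l_n}\xi$ on one probability space in such a way that
$$\E\langle\xi_n-\sigma\xi,h\rangle^2\le\vartheta_n^2|h|_2^2\quad\text{for $h$ in the range of }1_A\Pi_{l_n},$$
with $\vartheta_n\to0$. Summing \eqref{e4.5} over $j_0\le j<l_n$, we see from \eqref{e4.6} that
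\begin{equation}\label{e4.7}
\E\|\xi_n\|_\cF=\E\sup_{f\in\cF}H_n(f)+o(\log n),\qquad H_n(f)=\langle\xi,\sigma(\Pi_{l_n}-\Pi_{j_0})f\rangle.
\end{equation}
By \eqref{e4.3},
\begin{equation}\label{e4.8}
\E\sup_{f\in\cF}H_n(f)\le\E\sup_{f\in\cG}H_n(f)=v_{l_n-j_0}\int\sigma\,dx.
\end{equation}

For the converse, we use Lemma \ref{l4.2}. If $f\in\cG$, then $[f-\Theta f]_Q\le3$ on every $Q\in\cD_j$ with $Q\subset A$ and $j\ge j_0$. The cubes among these which are not contained in any $(1-\ep)Q_i$ have total volume at most $C(\ep+2^{-j})$. So \eqref{e4.5} gives
$$\E\sup_{f\in\cG}|H_n(f-\Theta f)|\le C\sum_{j=j_0}^{l_n-1}\big(C_\ep2^{-j/2}+\ep+2^{-j}\big)\le C\ep l_n+C_\ep'.$$
Since $\Theta f\in(1+\ep)\cF$, it follows that
\begin{equation}\label{e4.9}
(1+\ep)\,\E\sup_{f\in\cF}H_n(f)\ge v_{l_n-j_0}\int\sigma\,dx-C\ep l_n-C_\ep'.
\end{equation}
By Lemma \ref{l4.1}, $v_{l_n-j_0}/\log n\to c_d$. We divide \eqref{e4.7}--\eqref{e4.9} by $\log n$, and let $n\to\infty$ and then $\ep\to0$. $\Box$

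\section{Other H\"older norms and the Zolotarev distance}\label{s5}

Since $R$ is arbitrary in Theorem \ref{t2.1}, the treatment of the lower order derivatives does not affect the limit. Consider the classes
$$\cF'=\Big\{f;\ \sum_{q<s}|D^qf|_\infty+[f]\le1\Big\},\qquad\cZ=\{f;\ [f]\le1,\ D^qf(0)=0\text{ for }q<s\}.$$
If $\|\cdot\|$ is the operator norm and two laws have the same moments of orders less than $s$, then the norm $\|\cdot\|_\cZ$ of their difference is their Zolotarev distance $\zeta_s$. The normalization at the origin keeps this quantity finite for $\mu_n$ and $\mu$, whose moments differ in general.

\begin{corollary}\label{c5.1}
Theorem {\rm\ref{t2.1}} holds, with the same constant $c_d$, for $\cF'$ in place of $\cF$. If $\mu$ has compact support, it also holds for $\cZ$.
\end{corollary}

\pf{Proof} By \eqref{e1.3}, for each $\ep\in(0,1)$ there is $R>0$ such that $(1-\ep)\cF_R\subset\cF'\subset\cF_1$. This proves the first assertion.

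Let $\mu$ have compact support. Every $f\in\cF_1$ is the sum of an element of $\cZ$ and a polynomial of degree less than $s$ with bounded coefficients. These polynomials contribute $O(n^{-1/2})$ to \eqref{e1.1} in $L^p$. By the law of the iterated logarithm, they contribute $O(\sqrt{\log\log n/n})$ almost surely. This gives the lower bound for $\cZ$.

Conversely, if $f\in\cZ$, then $|D^qf(x)|\le C|x|^{s-q}$ for $q\le k$. Let $\eta(x)=\eta_0(T^{-1}\log|x|)$, where $T\ge1$ and $\eta_0:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $|D^q\eta|\le CT^{-1}|x|^{-q}$ for $1\le q\le k+1$. We claim that
\begin{equation}\label{e5.1}
[\eta f]\le1+C/T.
\end{equation}
For even $d$ this follows from Leibniz' rule. For odd $d$, write $D^k(\eta f)=\eta D^kf+w$. We have $|w|\le CT^{-1}|x|^{1/2}$ and $|Dw|\le CT^{-1}|x|^{-1/2}$. So $w$ is $\frac12$-H\"older with constant $C/T$. Also, for $0<|y|\le|x|$,
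$$|\eta(x)-\eta(y)|\,|D^kf(y)|\le\frac CT\,|y|^{1/2}\log\frac{|x|}{|y|}\le\frac CT\,|x-y|^{1/2}.$$
This proves \eqref{e5.1}. For large $T$, $\eta f=f$ on the support of $\mu$, and $|\eta f|_\infty\le R(T)$ for all $f\in\cZ$. Hence
$$\|\mu_n-\mu\|_\cZ\le(1+C/T)\,\|\mu_n-\mu\|_{\cF_{R(T)}}.$$
We apply Theorem \ref{t2.1} and let $T\to\infty$. $\Box$

\end{document}
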